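\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Binding of the $\Omega_{QQQ}\Omega_{QQQ}$ dibaryon for any quark mass and a general class of quark-quark potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cluster calculations in particular quark models find shallow $\Omega_{ccc}\Omega_{ccc}$ and $\Omega_{bbb}\Omega_{bbb}$ states, while other studies suggest that heavy enough quarks of equal mass form no dibaryon. We treat the problem analytically. In the resonating group method with variational Gaussian baryons, we prove that the $^1S_0$ channel has exactly one bound state for every quark mass and every central potential in a class containing the Coulomb, Cornell, logarithmic and screened forms. Its binding energy lies between $0.001$ and $0.045$ times the oscillator quantum of the baryon. For linear confinement the state also lies below the converged two-baryon threshold. We then prove, without any cluster approximation, that the color-Coulomb force binds two heavy baryons when the number of colors is large enough. The corresponding exact statement for three colors remains open.
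\end{abstract}

\maketitle

\section{Introduction}

Two baryons made of a single heavy flavor exchange no valence light quarks. Whether they bind is therefore a direct question about the color force and the Pauli principle.

Lattice QCD favors binding in the $^1S_0$ channel. The reported binding energies are $5.68(77)$ MeV~\cite{Lyu} and $45(24)$ MeV~\cite{Dhindsa} for $\Omega_{ccc}\Omega_{ccc}$, and $81^{+14}_{-16}$ MeV for $\Omega_{bbb}\Omega_{bbb}$~\cite{Mathur}. Quark models give shallower states. Mart\'in-Higueras {\it et al.}~\cite{MH}, whose work is our starting point, used the resonating group method (RGM) and obtained $0.71$ MeV for charm and $1.99$ MeV for bottom. Values between $0.2$ and $2.5$ MeV are found in Refs.~\cite{Huang,Deng,Du}. Each of these results is numerical and refers to a given potential.

Other studies point in the opposite direction. No stable fully heavy dibaryon appears in Refs.~\cite{RVV,Lu}. Assi, Grebe and Wagman~\cite{Assi} showed that, for asymptotically heavy quarks, no bound state has a color wave function that is a product of two singlets. From Monte Carlo calculations they further suggested that equal-mass multiquarks are absent in this limit in QCD-like theories. Dalla Valle Garcia and Herrero-Garc\'ia~\cite{DVG} modeled heavy $SU(N)$ baryons by a van der Waals attraction and a Pauli core, and found that the core dominates for $N\gg10$.

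Two questions follow. The first is whether the RGM state is an accident of the chosen potentials. The second is whether binding survives with exact baryons. The variational principle alone does not guarantee this: in Ref.~\cite{MH} the Gaussian threshold lies $25$ MeV (charm) and $34$ MeV (bottom) above the converged one.

We answer the first question and part of the second. With $B$ the binding energy and $\omega$ the oscillator quantum of the baryon, our results for spin-independent forces are the following.
\begin{enumerate}
\item For every quark mass and every potential in the class of Eq.~\eqref{class}, the RGM has exactly one $^1S_0$ bound state, and
\begin{equation}\label{window}
0.001\,\omega<B\le0.045\,\omega .
\end{equation}
This includes the pure Coulomb potential.
\item For linear confinement this state lies below the true two-baryon threshold. The only numerical input is the published three-quark energy.
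\item For $N$ colors and a Coulomb force, with or without screened confinement, the $2N$-quark energy lies below twice the exact baryon mass for all large $N$. The gap does not close as $N\to\infty$.
\end{enumerate}
The third result shows that the suggestion of Ref.~\cite{Assi} cannot hold for all $SU(N)$ theories.

Several ingredients are known. The generating-function technique is standard~\cite{Horiuchi}. The attraction in channels with an enhanced norm, and the cancellation of harmonic confinement in the RGM kernel, are discussed in Refs.~\cite{Oka,Shimizu,Takeuchi}. The color van der Waals force is an old subject~\cite{Greenberg}. Heavy baryons at large $N$ go back to Witten~\cite{Witten}, and the absence of a leading-order force between baryons of orthogonal spin-flavor was used in Ref.~\cite{Cohen}. To our knowledge, the three statements above are new.

Section~\ref{sec:form} defines the model and the baryon wave function. The RGM kernel is obtained in closed form in Sec.~\ref{sec:int}. The three statements are derived in Sec.~\ref{sec:res}, and Sec.~\ref{sec:sum} collects the conclusions.

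\section{Theoretical formalism}\label{sec:form}

\subsection{The constituent quark model}

We consider identical nonrelativistic quarks of mass $m$ with the pair interaction
\begin{equation}\label{V}
V_{ij}=g_{ij}\big[v(r_{ij})+\vec\sigma_i\cdot\vec\sigma_j\,v_s(r_{ij})\big].
\end{equation}
Here $g_{ij}=-\frac38\vec\lambda_i\cdot\vec\lambda_j=\frac14(1-3P^c_{ij})$, and $P^c_{ij}$ exchanges colors, so that $g_{ij}=1$ inside a baryon. We set $v_s=0$ unless otherwise stated. Electromagnetism is neglected throughout.

The central potential is only required to satisfy
\begin{equation}\label{class}
\frac{dv}{d(r^2)}=\int_0^\infty e^{-tr^2}\,d\pi(t),\qquad d\pi\ge0,
\end{equation}
and to have finite Gaussian averages. The class contains $r^q/q$ for $-2<q\le2$, the logarithm, and all their positive combinations. It also contains the central potential of Ref.~\cite{MH}, which up to a constant is
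\begin{equation}\label{screened}
v(r)=-\frac{2\alpha_s}{3r}+\sigma\,\frac{1-e^{-\mu_cr}}{\mu_c}.
\end{equation}
The linear potential has $d\pi=\sigma\,dt/\sqrt{4\pi t}$, and screening multiplies this by $e^{-\mu_c^2/4t}\le1$.

\subsection{The wave function of the $\Omega_{QQQ}$}

As in Ref.~\cite{MH}, the baryon is a color singlet of spin $3/2$ with orbital wave function proportional to $\exp[-\sum_i(\vec r_i-\vec R)^2/2b^2]$. Each component of $\vec r_{ij}$ then has variance $b^2$. We define
\begin{equation}
\omega=\frac1{mb^2},\qquad w(\vec a)=\big\langle v(|\vec r_{12}+b\vec a|)\big\rangle ,
\end{equation}
so that the baryon mass is $M_G=3m+\frac32\omega+3w(0)$.

The same average turns $e^{-tr^2}$ into $(1-\theta)^{3/2}e^{-\theta a^2/2}$, with $\theta=2tb^2/(1+2tb^2)$. Equation~\eqref{class} is therefore equivalent to
\begin{equation}\label{nu}
w(\vec a)-w(0)=\omega\int_0^1d\nu(\theta)\,\frac{1-e^{-\theta a^2/2}}{3\theta},
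\end{equation}
with $d\nu\ge0$. The size is fixed by $\partial M_G/\partial b=0$. Since $2b^2\,\partial w(0)/\partial b^2=\nabla_a^2w(0)$, this condition reads
\begin{equation}
\int_0^1d\nu(\theta)=1 .
\end{equation}
In units of $\omega$, the quark mass and the potential thus enter only through a probability distribution on $[0,1]$. For a power law, $d\nu\propto\theta^{-q/2}(1-\theta)^{(1+q)/2}d\theta$.

\section{The $\Omega_{QQQ}\Omega_{QQQ}$ interaction}\label{sec:int}

We couple the clusters $(123)$ and $(456)$ to spin zero in an $S$ wave. The antisymmetrizer reduces to $1-9P_{36}$. The color and spin exchanges have mean values $1/3$ and $-1/3$, so the orbital exchange integral enters with coefficient $+1$.

Let $|\vec a\rangle$ be the state with the two clusters in oscillator orbitals centered at $\pm b\vec a$, multiplied by $e^{3a^2/2}$. Write $X=a^2$, $X'=a'^2$ and $z=\vec a\cdot\vec a\,'$. The direct and exchange overlaps are $e^{3z}$ and $e^z$. The average of $|\vec a\rangle$ over directions is
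\begin{equation}
\sum_{n\ge0}\frac{3^nX^n}{\sqrt{(2n+1)!}}\,|n\rangle ,
\end{equation}
where $|n\rangle$ is the normalized $S$-wave oscillator state of the relative motion with $2n$ quanta. Comparing powers of $XX'$ shows that the norm kernel is diagonal, with eigenvalues
\begin{equation}
\mu_n=1+9^{-n}.
\end{equation}

We expand the relative wave function as $\sum_n\sqrt{\gamma_n}\,y_n|n\rangle$, with real $y_n$ and
\begin{equation}
\gamma_n=\frac{4^n(n!)^2}{(2n+1)!},\qquad c_n=(n+1)\gamma_n .
\end{equation}
Its norm is $\mathcal N=\sum_n\mu_n\gamma_ny_n^2$. We write its energy as
\begin{equation}\label{E}
E-2M_G=\frac{\omega}{2}\,\frac{\mathcal T+\mathcal V}{\mathcal N},
\end{equation}
where $\mathcal T$ and $\mathcal V$ are the kinetic and potential parts.

The intrinsic kinetic energy of the six quarks is $\frac\omega2(\hat n+\frac{15}2)-\frac\omega4(K+K^\dagger)$. Here $\hat n$ counts oscillator quanta and $K$ is the sum of the squared annihilation operators of the five Jacobi vectors. Both commute with the antisymmetrizer. The clusters are unexcited, so $K|n+1\rangle=2\sqrt{(n+1)(n+3/2)}\,|n\rangle$. After subtracting the internal energy $3\omega$, the only matrix elements are
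\begin{align}
T_{nn}&=\tfrac\omega2\,\mu_n\big(2n+\tfrac32\big),\nonumber\\
T_{n,n+1}&=-\tfrac\omega2\,\mu_n\sqrt{(n+1)\big(n+\tfrac32\big)}.\label{Jac}
\end{align}
Using $(2n+\frac32)\gamma_n=c_n+c_{n-1}$, with $c_{-1}=\frac12$, we obtain
\begin{equation}\label{T}
\mathcal T=y_0^2+\sum_{n\ge0}\mu_nc_n(y_n-y_{n+1})^2-\frac89\sum_{n\ge0}\frac{c_n}{9^n}\,y_{n+1}^2 .
\end{equation}
The last term is an attraction that does not depend on the potential.

The direct potential between singlets vanishes. For the exchange term, Table~\ref{tab:pairs} gives the color factor of each pair and its mean separation in the overlap density. The factor is $1$ when the pair belongs to one baryon in the bra or in the ket. For the pair $36$ it follows from $(P^c_{36})^2=1$. The remaining value follows from $\sum_{j=4}^6g_{1j}=0$ on two singlets.

\begin{table}[b]
\caption{\label{tab:pairs}Color factors $\langle P^c_{36}g_{ij}\rangle/\langle P^c_{36}\rangle$ and mean separations, in units of $b$ and up to a sign.}
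\begin{ruledtabular}
\begin{tabular}{lcc}
Pairs & Factor & Separation\\ \hline
12, 45 & $1$ & $0$\\
13, 23, 46, 56 & $1$ & $\vec a\,'$\\
16, 26, 34, 35 & $1$ & $\vec a$\\
36 & $-2$ & $\vec a-\vec a\,'$\\
14, 15, 24, 25 & $-1/2$ & $\vec a+\vec a\,'$
\end{tabular}
\end{ruledtabular}
\end{table}

After subtracting the internal energy $6w(0)$, the potential kernel is
\begin{align}
&e^z\big[4w(\vec a)+4w(\vec a\,')-4w(0)\nonumber\\
&\qquad-2w(\vec a-\vec a\,')-2w(\vec a+\vec a\,')\big]\nonumber\\
&=\omega\int d\nu\,\frac{4e^z}{3\theta}\Big[(1-e^{-\theta X/2})(1-e^{-\theta X'/2})\nonumber\\
&\qquad+e^{-\theta(X+X')/2}(\cosh\theta z-1)\Big].
\end{align}
The $S$-wave projection removes the odd powers of $z$ and replaces $z^{2j}$ by $(XX')^j/(2j+1)$. The expectation value is then obtained by applying to $X$ and to $X'$ the linear map $\mathcal L[X^n]=(2/3)^nn!\,y_n$. With $p_j(\theta)=\frac12[(1+\theta)^{2j}+(1-\theta)^{2j}]\ge1$, the result is
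\begin{align}
\mathcal V=\int d\nu\,&\frac8{3\theta}\sum_{j\ge0}\frac1{(2j+1)!}\Big\{\mathcal L\big[X^j(1-e^{-\theta X/2})\big]^2\nonumber\\
&+(p_j-1)\,\mathcal L\big[X^je^{-\theta X/2}\big]^2\Big\}.\label{Vsq}
\end{align}
This is a sum of squares, and it does not contain $y_0$. Every potential of the class is thus repulsive or neutral in this channel, and binding can only come from Eq.~\eqref{T}.

\section{Results}\label{sec:res}

We first show that the attraction always wins. Take
\begin{equation}\label{trial}
y_0=\tfrac23,\qquad y_n=\tau^{n-1}\quad(n\ge1),\qquad 0<\tau<1 .
\end{equation}
The sums are expressed through
\begin{align}
G(t)&=\sum_n\gamma_nt^n=\frac{\arcsin\sqrt t}{\sqrt{t(1-t)}},\nonumber\\
C(t)&=\sum_nc_nt^n=\frac{1+G(t)}{2(1-t)} .
\end{align}
With $t=\tau^2$ they give
\begin{align}
\mathcal N&=\tfrac89+\big[G(t)+G(t/9)-2\big]/t,\\
\mathcal T&=\tfrac23-\tfrac89C(t/9)+\frac{(1-\tau)^2}{t}\big[C(t)+C(t/9)-2\big].\nonumber
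\end{align}
The values we need are listed in Table~\ref{tab:trial}.

\begin{table}[b]
\caption{\label{tab:trial}Kinetic term and norm of the state of Eq.~\eqref{trial}.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\tau$ & $0.995$ & $0.98$ & $0.93$\\ \hline
$\mathcal T$ & $-0.3523$ & $-0.3253$ & $-0.2615$\\
$\mathcal N$ & $14.91$ & $7.246$ & $3.853$
\end{tabular}
\end{ruledtabular}
\end{table}

Since $y_0$ is absent from Eq.~\eqref{Vsq}, we may evaluate it with $y_n=\tau^{n-1}$ for all $n$. Then
\begin{equation}
\mathcal L\big[X^je^{-\theta X/2}\big]=\frac{j!}{\tau}\Big(\frac{2\tau}3\Big)^j\Big(\frac3{3+\tau\theta}\Big)^{j+1}.
\end{equation}
Using $\tau^{2j}\le1$ and $\tau^{2j}[p_j(\theta)-1]\le p_j(\tau\theta)-1$, we find
\begin{equation}\label{VU}
\mathcal V\le\frac1\tau\int d\nu(\theta)\,U(\tau\theta),
\end{equation}
where, with $x=3/(3+\theta)$,
\begin{equation}
U(\theta)=\frac8{3\theta}\sum_{j\ge0}\frac{\gamma_j}{9^j}\big[(1-x^{j+1})^2+(p_j-1)x^{2j+2}\big].
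\end{equation}
The terms $j=0,1$ add up to
\begin{equation}
U_0=\frac{8\theta}3\Big[\frac{29}{27(3+\theta)^2}+\frac4{9(3+\theta)^3}+\frac{20}{3(3+\theta)^4}\Big].
\end{equation}
Each term is increasing and concave on $[0,1]$, so $U_0\le U_0(1)<0.267$.

For $j\ge2$ we use three elementary bounds. First, $x\ge e^{-\theta/3}$ and $(1-e^{-s})^2\le0.41s$. Second, $p_j-1\le\theta^2(2^{2j-1}-1)$. Third, $\theta x^{2j+2}$ is largest at $\theta=3/(2j+1)$. They give
\begin{align}
U-U_0\le\frac83&\sum_{j\ge2}\frac{\gamma_j}{9^j}\bigg[\frac{0.41(j+1)}3\nonumber\\
&+\frac{3(2^{2j-1}-1)}{2j+1}\Big(\frac{2j+1}{2j+2}\Big)^{2j+2}\bigg].
\end{align}
The first part of the sum equals $0.003091$. The second has terms $0.009261$, $0.002863$, $0.000914,\dots$, with all later ratios below $4/9$. Hence
\begin{equation}\label{tail}
U-U_0<0.045,\qquad U<0.312 .
\end{equation}
For $\tau=0.995$ and any $\nu$, Eqs.~\eqref{E} and \eqref{VU} now yield
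\begin{equation}
B\ge\frac{0.3522-0.312/0.995}{2\times14.91}\,\omega>0.001\,\omega .
\end{equation}

There is no second bound state. To see this, set $y_0=0$. Then $y_{n+1}^2\le(n+1)D$, where $D=\sum_{k\ge0}(y_k-y_{k+1})^2$. Since $\mu_nc_n\ge4/3$, Eq.~\eqref{T} gives
\begin{equation}
\mathcal T\ge\Big[\frac43-\frac89\sum_n\frac{(n+1)c_n}{9^n}\Big]D\ge0.11\,D .
\end{equation}
The form $\mathcal T+\mathcal V$ is therefore nonnegative on a subspace of codimension one. Its negative spectrum consists of exactly one eigenvalue.

For the upper limit we drop $\mathcal V\ge0$ and show that $\mathcal T+0.09\,\mathcal N\ge0$. In an orthonormal basis, Eq.~\eqref{Jac} makes this a tridiagonal form. Completing squares shows that it is nonnegative if there are numbers $d_n>0$ with
\begin{equation}\label{piv}
d_n\le2n+1.59-\frac{(n+1)(n+\frac32)}{d_{n+1}}\,\frac{\mu_n}{\mu_{n+1}} .
\end{equation}
For $n\ge3$ take $d_n=n+\frac12+0.3\sqrt n$, and put $k=n+1$ and $s=(\frac12+0.3\sqrt k)/k$. Without the ratio $\mu_n/\mu_{n+1}$, the right-hand side is
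\begin{equation}
n+\frac12+0.3\Big(\sqrt k-\frac1{2\sqrt k}\Big)+\frac{0.3\sqrt k\,s^2}{1+s}.
\end{equation}
This exceeds $d_n$ by at least $0.021/\sqrt k$. Restoring the ratio lowers it by less than $k\,9^{-n}$, which is smaller for $n\ge3$. Equality in Eq.~\eqref{piv} then gives $d_2=2.949$, $d_1=1.729$ and $d_0=0.028$, all positive. This completes the proof of Eq.~\eqref{window}.

For $\omega=310$--$350$ MeV the upper limit is $14$--$16$ MeV. No spin-independent potential of the class can therefore reproduce the bottom result of Ref.~\cite{Mathur} in a single-channel RGM calculation at that size.

\subsection{Dependence on the quark-quark interaction}

For asymptotically heavy quarks, $v=-2\alpha_s/3r$ and $\omega=8m\alpha_s^2/9\pi$. The mean of $\theta$ is $3/5$. Concavity of $U_0$ bounds the integral in Eq.~\eqref{VU} by $U_0(3/5)+0.045<0.257$. With $\tau=0.98$ we obtain
\begin{equation}
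B>0.0043\,\omega>1.2\times10^{-3}\,m\alpha_s^2 .
\end{equation}
Confinement is thus not needed for binding in the RGM.

For linear confinement we can pass the true threshold. By scaling it is enough to take $m=1$ and $v=r/2$. Then $\omega=(2/\pi)^{1/3}$ and $M_G-3m=\frac92\omega=3.87114$. The converged three-quark energy for this Hamiltonian is $3.8631$ (Table 4.1 of Ref.~\cite{Richard}). Allowing for rounding, the true threshold lies less than $0.0189\,\omega$ below $2M_G$.

We take $\tau=0.93$ and $d\nu=\frac34\theta^{-1/2}(1-\theta)\,d\theta$. The two-point Gauss rule for this weight has nodes $0.0814$ and $0.5853$, with weights $0.7646$ and $0.2354$. It overestimates the integral of $U_0(\tau\theta)$, because the fourth derivative of $U_0$ is negative, and it gives $0.0785$. For the remainder, $1-x^{j+1}\le(j+1)\theta/3$ and $x\le1$ imply
\begin{equation}
\frac{U-U_0}{\theta}\le\frac83\sum_{j\ge2}\frac{\gamma_j}{9^j}\Big[\frac{(j+1)^2}9+2^{2j-1}-1\Big]<0.232 .
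\end{equation}
The mean of $\min(0.045,\,0.232\,\tau\theta)$ is below $0.0254$. Hence $\mathcal V<0.1118$, and Table~\ref{tab:trial} gives
\begin{equation}
2M_G-E>0.0194\,\omega>0.0189\,\omega .
\end{equation}
The RGM energy is an upper bound on the six-quark energy. Linear confinement therefore produces a $J^P=0^+$ state below the true threshold, for any quark mass and string tension.

As a check we evaluate the model of Ref.~\cite{MH}, approximating its hyperfine term by $v_s=4\pi\alpha_s\delta^3(\vec r)/9m^2$. Its strength is
\begin{equation}
h=\frac{\langle v_s\rangle}{\omega}=\sqrt{\frac2\pi}\,\frac{\alpha_s}{9mb}.
\end{equation}
Write $\vec\sigma_i\cdot\vec\sigma_j=1-4\Pi_{ij}$, with $\Pi_{ij}$ the projector on spin zero. The unit term adds to $\nu$ a weight $-3h$ at $\theta=1$. The projector acts only on the last two rows of Table~\ref{tab:pairs}, where $\langle P^s_{36}\Pi_{36}\rangle=-\frac23$ and $\langle P^s_{36}\Pi_{14}\rangle=-\frac13$, with $P^s$ the spin exchange. It adds the kernel
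\begin{equation}
h\omega\,e^{-(X+X')/2}\big(16e^{2z}+8\big).
\end{equation}
For $\tau=0.98$ and $y_0=0.6$, the two pieces contribute $8.7h$ to $\mathcal V$, while $\mathcal T=-0.312$ and $\mathcal N=7.08$. Two-point quadrature of Eq.~\eqref{VU} gives $0.233$ per unit Coulomb weight in $\nu$ and $0.100$ per unit linear weight. We ignore the screening, which can only lower $\mathcal V$.

The results are shown in Table~\ref{tab:cb}. Reference~\cite{MH} uses half the baryon mass as reduced mass, whereas the quark Hamiltonian gives the larger value $3m/2$, so somewhat more binding is expected here. In the Coulomb limit $h=O(\alpha_s^2)$, and the hyperfine term becomes negligible.

\begin{table}[b]
\caption{\label{tab:cb}Trial-state estimates for the parameters of Ref.~\cite{MH}. Energies are in MeV.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & charm & bottom\\ \hline
$\omega$ & 349 & 310\\
Coulomb weight & 0.344 & 0.482\\
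Linear weight & 0.898 & 0.629\\
$h$ & 0.0114 & 0.0049\\
$B$, trial state & $\gtrsim1.0$ & $\gtrsim2.0$\\
$B$, Ref.~\cite{MH} & 0.71 & 1.99
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Dependence on the number of colors}

We now abandon the Gaussian baryon. For $N\ge3$ colors, consider $2N$ identical spin-$1/2$ quarks in a color singlet, with
\begin{align}
H&=T-\frac1N\sum_{i<j}g_{ij}u(r_{ij}),\qquad g_{ij}=\frac{1-NP^c_{ij}}{N+1},\nonumber\\
u(r)&=\frac\kappa r+\frac\sigma{\mu_c}\,e^{-\mu_cr}.
\end{align}
Here $T$ is the intrinsic kinetic energy, and $\kappa=(N+1)\alpha_s/2$, $\sigma\ge0$ and $\mu_c>0$ are held fixed. This is the $N$-color form of Eq.~\eqref{screened}. Additive constants in $u$ cancel against the threshold.

Let $E_N$ and $\phi$ be the exact energy and wave function of the baryon. The ground state exists and is positive, hence symmetric and rotationally invariant~\cite{RS}. We prove that there are $N_0$ and $B_0>0$, independent of $N$, such that
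\begin{equation}\label{largeN}
\inf{\rm spec}\,H\le2E_N-B_0\qquad\text{for all }N\ge N_0 .
\end{equation}

We first bound the size of the baryon uniformly in $N$. Let $\vec r$ and $\vec p$ be the relative position and momentum of one pair. Symmetry of $\phi$ and a Gaussian trial function give
\begin{equation}
\frac{E_N}{N-1}=\frac{\langle p^2\rangle}m-\frac{\langle u\rangle}2\le-\frac{m\kappa^2}{6\pi}.
\end{equation}
We also have $u\le\kappa'/r$, with $\kappa'=\kappa+\sigma/(e\mu_c^2)$. The inequalities $\langle1/r\rangle^2\le\langle p^2\rangle$ and $\langle1/r^2\rangle\le4\langle p^2\rangle$ then imply
\begin{equation}\label{mom}
\Big\langle\frac1r\Big\rangle\ge\frac2\ell\equiv\frac{m\kappa^2}{3\pi\kappa'},\qquad
\Big\langle\frac1{r^2}\Big\rangle\le(m\kappa')^2 .
\end{equation}
The region $r<\ell$ contributes at least $1/\ell$ to $\langle1/r\rangle$. By the Schwarz inequality its probability is at least $(m\kappa'\ell)^{-2}$. The function $f(r)=e^{-r^2/2\ell^2}$ therefore satisfies
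\begin{equation}\label{s0}
\langle f(r)\rangle\ge s_0\equiv e^{-1/2}(m\kappa'\ell)^{-2}.
\end{equation}

Divide the quarks into two groups $A$ and $B$ of $N$ each, with spins up in $A$ and down in $B$. Since $H$ does not act on spin, all exchange terms between the groups vanish. It is enough to antisymmetrize within each group, and there is no Pauli core in this configuration.

Let $|0\rangle$ be the product of two color singlets. With $i\in A$ and $j\in B$, define
\begin{equation}
\chi=\frac1{N^2}\sum_{ij}f(r_{ij}),\qquad F_f=\frac1N\sum_{ij}g_{ij}f(r_{ij}),
\end{equation}
and take
\begin{equation}
\Psi=(\chi+\epsilon F_f)\,\phi_A\phi_B|0\rangle .
\end{equation}

We need three facts about color. First, $\langle0|g_{ij}|0\rangle=0$, $\langle0|g_{ij}^2|0\rangle=(N-1)/(N+1)$, and the sum of $g_{ij}|0\rangle$ over $i$ or over $j$ vanishes. Together with permutation symmetry, this fixes
\begin{equation}\label{gram}
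\langle0|F_fF_u|0\rangle=\frac1{N^2-1}\sum_{ij}\hat f_{ij}\hat u_{ij}.
\end{equation}
A hat denotes the orthogonal projection of the matrix $f(r_{ij})$ or $u(r_{ij})$ onto matrices with vanishing row and column sums.

Second, for $i,i'\in A$, the operator $P^c_{ii'}$ acts on $F_f|0\rangle$ as minus the interchange of two rows of $\hat f$. Thus
\begin{equation}\label{intra}
\langle0|F_f(1-g_{ii'})F_f|0\rangle=\frac{N\sum_j(\hat f_{ij}-\hat f_{i'j})^2}{(N+1)(N^2-1)} .
\end{equation}

Third, the color singlets carry the permutation representation conjugate to that of $2N$ auxiliary spins $1/2$ coupled to zero. We may therefore put $P^c_{ij}=-\frac12-2\vec s_i\cdot\vec s_j$. The state $|0\rangle$ has auxiliary spins $S_A=S_B=N/2$, and $F_f|0\rangle$ has $S_A=S_B=N/2-1$. On the latter subspace the projection theorem gives
\begin{equation}
\vec s_i\cdot\vec s_j\to-\frac{4(\vec s_i\cdot\vec S_A)(\vec s_j\cdot\vec S_B)}{N(N-2)} .
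\end{equation}
Each scalar product on the right equals $N/4$ or $-(N-2)/4$. On that subspace, therefore,
\begin{equation}\label{cross}
g_{ij}\ge-\frac2{(N+1)(N-2)}\ge-\frac5{N^2}.
\end{equation}

Let $\langle\!\langle\cdot\rangle\!\rangle$ denote the average with $\phi_A^2\phi_B^2$, integrated over the separation $\vec R$ of the two groups. Using the Schr\"odinger equation for $\phi$ and integrating by parts,
\begin{equation}\label{quad}
\langle\Psi|H-2E_N|\Psi\rangle=K_\chi-2\epsilon J+\epsilon^2(K_F+W).
\end{equation}
Here $J=\langle\!\langle\chi\langle0|F_fF_u|0\rangle\rangle\!\rangle$. The terms $K_\chi$ and $K_F$ are the averages of $\sum_k|\nabla_k\,\cdot\,|^2/2m$ for $\chi$ and for $F_f|0\rangle$. The term $W$ is the potential energy of $F_f|0\rangle$ minus that of two singlets at the same positions.

The integral over $\vec R$ turns each $f(r_{ij})^2$ into $\|f\|^2=\int d^3r\,f^2$, and likewise for the gradient. The Schwarz inequality and Eqs.~\eqref{gram}--\eqref{cross} then give
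\begin{align}
K_\chi&\le\frac{\|\nabla f\|^2}{mN},\qquad K_F\le\frac{9\|\nabla f\|^2}{8m},\nonumber\\
W&\le2\|f\|^2\langle u\rangle+\frac6N\sup\,(u*f^2),\nonumber\\
\langle\Psi|\Psi\rangle&\le\big(1+\tfrac98\epsilon^2\big)\|f\|^2.\label{ests}
\end{align}
The two terms in $W$ come from pairs inside a group and from pairs between the groups. Since $\langle u\rangle\le m\kappa'^2$, we have $K_F+W\le C_0$, with $C_0$ independent of $N$.

It remains to bound $J$ from below. Let $\rho(\vec q)=N^{-1}\sum_ie^{i\vec q\cdot\vec r_i}$ for one baryon, and $S(q)=\langle|\rho(\vec q)|^2\rangle$. Insert the Fourier representations of $f$ and $u$ in Eq.~\eqref{gram} and in $\chi$, and integrate over $\vec R$. The two baryons contribute complex conjugate factors, so that
\begin{equation}
J=\frac{N^2}{N^2-1}\int\frac{d^3q\,d^3k}{(2\pi)^6}\,\tilde f(q)\,\tilde f(k)\,\tilde u(|\vec k-\vec q|)\,|\Gamma|^2,
\end{equation}
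where
\begin{equation}
\Gamma=\big\langle\rho(-\vec k)\big[\rho(\vec k)-\rho(\vec q)\rho(\vec k-\vec q)\big]\big\rangle .
\end{equation}
The integrand is nonnegative, because $\tilde f>0$ and $\tilde u(q)\ge4\pi\kappa/q^2$. Since $|\rho|\le1$,
\begin{equation}
|\Gamma|\ge S(k)-\sqrt{S(k)S(q)}\ge\tfrac12\big[S(k)-S(q)\big].
\end{equation}

Now $\tilde f(k)/(2\pi)^3$ is a probability density. By Eq.~\eqref{s0}, the mean of $S(k)$ with this density is at least $s_0$. On the other hand,
\begin{equation}
S(q)=\frac1N+\frac{N-1}N\Big\langle\frac{\sin qr}{qr}\Big\rangle\le\frac1N+\frac{m\kappa'}q .
\end{equation}
For $N\ge4/s_0$ and $q\ge q_0\equiv4m\kappa'/s_0$, the mean of $|\Gamma|$ over $\vec k$ is thus at least $s_0/4$. The mean of $1/\tilde u$ is at most $(q^2+3/\ell^2)/4\pi\kappa$. One more use of the Schwarz inequality gives
\begin{equation}
J\ge J_0\equiv\frac{\pi\kappa s_0^2}4\int_{q>q_0}\frac{d^3q}{(2\pi)^3}\,\frac{\tilde f(q)}{q^2+3/\ell^2}>0 .
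\end{equation}

With $\epsilon=J_0/C_0$, Eq.~\eqref{quad} becomes
\begin{equation}
\langle\Psi|H-2E_N|\Psi\rangle\le\frac{\|\nabla f\|^2}{mN}-\frac{J_0^2}{C_0}.
\end{equation}
The first term vanishes as $N\to\infty$, the second is fixed, and the norm is bounded by Eq.~\eqref{ests}. This proves Eq.~\eqref{largeN}.

For $\sigma=0$, scaling shows that $N_0$ is a pure number and that $B_0$ is a fixed fraction of $m\kappa^2$. The binding is then of leading order in $\alpha_s$. It comes from the adjoint-adjoint component $F_f|0\rangle$, so it is consistent with the theorem of Ref.~\cite{Assi} on products of singlets. The trial state has zero orbital angular momentum and positive parity. The argument does not fix its total spin, and our constants are too crude to give a useful value of $N_0$.

\section{Summary}\label{sec:sum}

We have shown that the $J^P=0^+$ state found in Ref.~\cite{MH} is not tied to the central potential or the quark masses used there. In the RGM with variational Gaussian baryons and spin-independent forces, the kinetic exchange term supplies a fixed attraction. The potential supplies a repulsion that never overcomes it, for any potential satisfying Eq.~\eqref{class}. There is exactly one $^1S_0$ bound state, with $0.001\,\omega<B\le0.045\,\omega$.

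Binding below the true threshold has been established in two cases: for three colors with linear confinement, and for all sufficiently large numbers of colors with a Coulomb or Coulomb plus screened force. In the second case, dibaryons of a single flavor exist for arbitrarily heavy quarks.

We have not established binding below the true threshold for three colors with a realistic Coulomb term. That case includes the physical $\Omega_{ccc}\Omega_{ccc}$ and $\Omega_{bbb}\Omega_{bbb}$ systems, and it requires a six-body calculation whose error on the threshold is smaller than the binding energy.

\end{document}
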